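\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[The Smooth Karoubi Conjecture]{The exact range of the Smooth Karoubi Conjecture for locally convex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19D50, 19D55, 46L80, 46H05, 16E40}
\keywords{Smooth $K$-theory, locally convex algebra, $H$-unitality, cyclic homology, nuclear Fr\'echet algebra, approximate unit.}

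\begin{abstract}
For every real or complex locally convex algebra $A$, the map from the algebraic to the smooth $K$-theory of $A\hot\cK$ is shown to be split surjective. It is bijective in a given degree if and only if the corresponding bar homology group of $A\hot\cK$ vanishes. Consequently the Smooth Karoubi Conjecture holds for all Fr\'echet algebras with a locally bounded approximate unit, holds for a nuclear Fr\'echet algebra exactly when it is topologically $H$-unital, and fails for some unital non-metrizable algebras.
\end{abstract}
\maketitle

\section*{Introduction}

This article determines the locally convex $k$-algebras $A$, and the degrees $n$, for which the comparison map
$$
\alpha_n:K_n(A\hot\cK)\rightarrow K_n^{sm}(A\hot\cK)
$$
from algebraic to smooth $K$-theory is an isomorphism. If this is so for all $n$, we say that the Smooth Karoubi Conjecture holds for $A$.

The question goes back to Karoubi \cite{Ka}. Its $C^*$-algebraic form was settled by Suslin and Wodzicki \cite{SW}. For the projective tensor product, Wodzicki \cite{Wo2} announced a positive answer for complex multiplicatively convex Fr\'echet algebras with a uniformly bounded approximate unit, and Corti\~nas and Thom \cite[Theorem 8.3.3]{CT} published a proof. Real Banach algebras are treated in \cite{KW}. Inassaridze and Kandelaki \cite{IK} introduced the functors $K^{sm}_n$ and removed multiplicative convexity, over both fields. Their Theorem 4.4 is stated for Fr\'echet algebras with a bounded approximate unit. Its proof uses an approximate unit that is bounded in a Banach subalgebra; such units are called properly uniformly bounded in \cite{In}.

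All these theorems give sufficient conditions, and in each of them the approximate unit serves to make $A\hot\cK$ an $H$-unital ring. For an arbitrary complex $A$, Corti\~nas and Thom placed $\alpha_*$ in a long exact sequence whose third term is the cyclic homology of $A\hot\cK$ over $\Q$. We split this sequence and find when each of its cyclic homology groups vanishes. The main result (Theorems \ref{split} and \ref{main}) has no hypothesis on $A$:

{\em For every real or complex locally convex algebra $A$ and every $n\geq1$, the map $\alpha_n$ is naturally split surjective. It is an isomorphism if and only if the bar complex of $A\hot\cK$ is exact at the $n$-th tensor power. In particular, the Smooth Karoubi Conjecture holds for $A$ if and only if $A\hot\cK$ is $H$-unital.}

The degrees in which $\alpha_n$ is not bijective form an additive semigroup, and every semigroup of positive integers occurs. For Fr\'echet algebras we obtain conditions on $A$ itself (Theorem \ref{frechet}):

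{\em The conjecture holds for every Fr\'echet algebra with a locally bounded one-sided approximate unit. It holds for a nuclear Fr\'echet algebra if and only if the continuous bar complex of that algebra is acyclic.}

Local boundedness is strictly weaker than boundedness \cite{Pir}. The second assertion also covers algebras, such as the Schwartz space, that have no locally bounded approximate unit.

It was suspected in \cite{IK} that the theorem proved there does not extend to non-unital algebras with uncountably many seminorms. We confirm this, and show that it fails even for unital commutative algebras. Theorem \ref{cardinal} gives the exact number of seminorms at which counterexamples begin.

Section 1 recalls the comparison map and gives a criterion for its bijectivity. Section 2 contains the analysis. There the Cohen-Hewitt theorem is replaced by factorizations that use isometries with orthogonal ranges and need no inverses in $A$.

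Section 3 is algebraic. A filtration of the tensor powers of $\cK$ relates cyclic homology to bar homology, one degree at a time.

In Section 4 we adjoin all bounded operators to $A\hot\cK$, and prove that algebraic and smooth $K$-theory always agree on the resulting unital algebra. The use of infinitesimal $K$-theory here follows \cite{CT}. The main theorems and the examples are in Section 5.

The following conventions are in force throughout.

1) $k$ is $\mathbb{R}$ or $\mathbb{C}$. Locally convex spaces are Hausdorff and complete, and products are jointly continuous. Neither units nor submultiplicative seminorms are assumed.

2) $\hot$ is the completed projective tensor product over $k$. Unadorned tensor products of vector spaces, and the cyclic theories $HH$, $HC$, $HN$, $HP$, are algebraic and over $\Q$.

3) $\cL$ and $\cK$ are the bounded and the compact operators on $\ell^2$ over $k$. The projection onto the first $m$ coordinates is $p_m$, and $s_1,s_2,\dots\in\cL$ satisfy $s_i^*s_j=\delta_{ij}$. We write $V_\cK=V\hot\cK$.

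4) The bar complex $\beta(D)$ of a $\Q$-algebra $D$ has $D^{\otimes m}$ in degree $m\geq1$, with differential
$$
b'(x_1\otimes\dots\otimes x_m)=\sum_{i=1}^{m-1}(-1)^{i-1}x_1\otimes\dots\otimes x_ix_{i+1}\otimes\dots\otimes x_m .
$$
Its homology is $T_m(D)$, so $T_1(D)=D/D^2$. The algebra $D$ is $H$-unital if $T_*(D)=0$.

5) For a Fr\'echet algebra $A$, the continuous bar complex $\hat\beta(A)$ and its homology $\hat T_*(A)$ are defined in the same way with $\hot$. No closure of the boundaries is taken. The algebra $A$ is topologically $H$-unital if $\hat T_*(A)=0$.

6) For a set $\Gamma$ of positive integers, $\langle\Gamma\rangle$ is the set of sums of one or more elements of $\Gamma$, repetitions allowed.

7) Statements of \cite{IK} are numbered as in the arXiv version.

\section{Smooth $K$-functors and the comparison map}

We use two cotriples from \cite[Section 1]{IK}. For a locally convex algebra $S$, let $\cI(S)$ be the algebra of smooth maps $f:[0,1]\to S$ with $f(0)=0$. The counit is evaluation at $1$, and the comultiplication sends $f$ to $(s,t)\mapsto f(st)$. Let $\cF(S)$ be the free ring without unit on the symbols $|x|$, $x\in S$, where $|0|=0$. Sending $|x|$ to the path $t\mapsto tx$ defines a morphism of cotriples $\cF\to\cI$.

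Let $\cG$ be either cotriple, and put $\cG_p=\cG^{p+1}$. Let $X^\cG(S)$ be the homotopy fibre of $BGL(\cG_*S)\to BGL(S)$, realized as the bar construction
$$
(p,r)\mapsto GL(S)\times GL(\cG_pS)^r .
$$
Then $\pi_0X^\cG(S)$ and $\pi_1X^\cG(S)$ are the cokernel and the kernel of the map $\pi_0GL(\cG_*S)\to GL(S)$, and $\pi_{j}X^\cG(S)=\pi_{j-1}GL(\cG_*S)$ for $j\geq2$. Thus
$$
K_n^{sm}(S)=\pi_{n-1}X^\cI(S),\qquad K_n(S)=\pi_{n-1}X^\cF(S)\qquad(n\geq1).
$$
The first formula is the definition of smooth $K$-theory. The second gives Swan's groups, which agree naturally with Quillen's groups $\Ker(K_n(\Z\ltimes S)\to K_n(\Z))$; see \cite{Ge,EK}. The morphism $\cF\to\cI$ induces $\alpha_n(S):K_n(S)\to K^{sm}_n(S)$. In degree zero, $K_0^{sm}=K_0$ and $\alpha_0$ is the identity. For $n\geq1$ the functors $K_n^{sm}$ are split exact and invariant under smooth homotopies \cite[Propositions 1.4 and 1.8]{IK}.

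The algebras $S_q=C^\infty(\Delta^q,S)=C^\infty(\Delta^q)\hot S$ form a simplicial algebra $S_\bullet$. The next statement is a variant of \cite[Corollary 1.12]{IK}.

\begin{prop}\label{criterion}
If $K_n(S)\to K_n(S_q)$ is bijective for all $n\geq1$ and $q\geq0$, then $\alpha_n(S)$ is bijective for all $n$.
\end{prop}

\begin{proof}
The group $GL(S)$ permutes the components of $X^\cG(S)$ transitively, so the groups above detect weak equivalences. Hence $X^\cG(S)\to X^\cG(S_q)$ is a weak equivalence. For $\cF$ this is the hypothesis, and for $\cI$ it holds because $S\to S_q$ is a smooth homotopy equivalence. Therefore $X^\cG(S)\simeq|X^\cG(S_\bullet)|$.

For fixed $p$ the simplicial group $GL(\cG_pS_\bullet)$ is contractible. To see this, regard a monotone map $\gamma:[q]\to[1]$ as an affine function $\Delta^q\to[0,1]$. The maps $f\mapsto\gamma f$ contract the pointed simplicial set $S_\bullet$, and $GL\circ\cF_p$ is a functor of the underlying pointed set. For $\cI_p$, use the ring homomorphisms
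$$
f(x,t_0,\dots,t_p)\mapsto f(x,\gamma(x)t_0,t_1,\dots,t_p),\qquad x\in\Delta^q .
$$

It follows that the inclusion $|GL(S_\bullet)|\to|X^\cG(S_\bullet)|$ is a weak equivalence for both cotriples. These inclusions are compatible with $\cF\to\cI$, which proves the assertion.
\end{proof}

The proof also gives $K_n^{sm}(S)\cong\pi_{n-1}GL(S_\bullet)$ for every $S$. So the smooth $K$-groups are the groups $KV_n^{\rm dif}(S)$ of \cite{CT}.

\section{Factorization in tensor products with $\cK$}

Let $V$ be a locally convex space. A continuous seminorm $\nu$ on $V$ gives a projective tensor seminorm on $V_\cK$, again written $\nu$. The space $V_\cK$ is an $\cL$-bimodule with $\nu(uxv)\leq\|u\|\nu(x)\|v\|$. By density of the algebraic tensor product,
\begin{equation}\label{corner}
p_mxp_m\to x\quad(x\in V_\cK),\qquad p_mV_\cK p_m=M_m(V).
\end{equation}
In particular $x$ is determined by its slices $x_f=(f\hot1)x\in\cK$, where $f$ runs through the dual $V'$.

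The bounding number $\mathfrak b$ is the least cardinality of a family of functions $\mathbb N\to\mathbb N$ that no single function eventually dominates. One has $\aleph_1\leq\mathfrak b\leq2^{\aleph_0}$ \cite{Bl}. For Fr\'echet spaces the following lemma is a form of Cohen-Hewitt factorization.

\begin{lem}\label{diagonal}
Suppose that the topology of $V$ is given by fewer than $\mathfrak b$ seminorms. Then every finite subset of $V_\cK$ lies in $cV_\cK$ for some $c\in\cK$ that acts injectively on $V_\cK$ from the left.
\end{lem}

\begin{proof}
Let $F$ be the finite set. For each defining seminorm $\nu$ choose $f_\nu$ such that $\nu((1-p_m)x)\leq2^{-j}$ for $x\in F$ and $m\geq f_\nu(j)$. Let $g$ be strictly increasing and eventually dominate every $f_\nu$. For $x\in F$ the series
$$
y=x+\sum_{j}(1-p_{g(j)})x
$$
converges. Let $c$ be the diagonal operator whose $m$-th entry is the reciprocal of $1+\#\{j:g(j)<m\}$. It is compact, and $p_mcy=p_mx$ for all $m$, so $cy=x$. Since $p_m\in\cL c$, formula (\ref{corner}) shows that $c$ acts injectively.
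\end{proof}

The next criterion is essentially Wodzicki's; compare \cite{Wo1,SW}.

\begin{lem}\label{phi}
Let $D$ be a $\Q$-algebra. Suppose that every finite subset of $D$ lies in a right ideal $M$ for which there are $a\in D$ and a right $D$-linear map $\varphi:M\to D$ with $a\varphi(x)=x$. Then $D$ is $H$-unital.
\end{lem}

\begin{proof}
A cycle $z$ lies in $M\otimes D^{\otimes(m-1)}$ for such an $M$. The map $\varphi\otimes1$ commutes with $b'$, so $z'=(\varphi\otimes1)z$ is a cycle. Hence $b'(a\otimes z')=z$.
\end{proof}

\begin{defn}[Pirkovskii \cite{Pir}]
A locally convex algebra $A$ has a {\em locally bounded left approximate unit} if for each continuous seminorm $\nu$ there is a constant $C$ with the following property. For every finite $F\subset A$ and $\varepsilon>0$, some $u\in A$ satisfies $\nu(u)\leq C$ and $\nu(a-ua)<\varepsilon$ for all $a\in F$. The right-handed notion is symmetric.
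\end{defn}

\begin{prop}\label{hunital}
The algebra $B=A_\cK$ is $H$-unital in each of the following cases:

(i) $A$ is a Fr\'echet algebra with a locally bounded left or right approximate unit;

(ii) $A$ is unital and its topology is given by fewer than $\mathfrak b$ seminorms.
\end{prop}

\begin{proof}
(i) Transposition gives $B^{op}\cong(A^{op})_\cK$, so it suffices to treat the left case. Choose increasing defining seminorms on $A$ with $\|xy\|_j\leq\|x\|_{j+1}\|y\|_{j+1}$. The same inequalities hold in $B$. Let $C_j\geq1$ be the constant belonging to $\|\cdot\|_{j+2}$.

Given $j$, a finite set $F\subset B$ and $\varepsilon>0$, there is $u\in B$ with
$$
\|u\|_{j+2}\leq C_j,\qquad\|x-ux\|_{j+1}<\varepsilon\quad(x\in F).
$$
Indeed, the first inequality implies $\|x-ux\|_{j+1}\leq(1+C_j)\|x\|_{j+2}$ for all $x$. By (\ref{corner}) we may therefore assume $F\subset M_m(A)$, and then $u=u'\otimes p_m$ works for a suitable $u'\in A$.

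Now fix a finite set $F\subset B$. Choose $u_1,u_2,\dots$ successively, with $\|u_j\|_j\leq C_j$, so that the right $B$-linear maps
$$
\theta_1(x)=x,\qquad\theta_{j+1}(x)=\theta_j(x)-u_j\theta_j(x)
$$
satisfy $\|\theta_{j}(x)\|_{j}\leq4^{-j}/C_{j}$ for $x\in F$ and $j\geq2$. Put $\lambda_j=2^jC_j$. The set
$$
M=\Big\{x\in B:\sum_j\lambda_j\|\theta_j(x)\|_i<\infty\text{ for all }i\Big\}
$$
is a right ideal containing $F$. The series
$$
a=\sum_j\lambda_j^{-1}u_js_j^*,\qquad\varphi(x)=\sum_j\lambda_js_j\theta_j(x)\quad(x\in M)
$$
converge absolutely in $B$, and $\varphi$ is right $B$-linear. Finally,
$$
a\varphi(x)=\sum_ju_j\theta_j(x)=\sum_j\big(\theta_j(x)-\theta_{j+1}(x)\big)=x .
$$
So Lemma \ref{phi} applies.

(ii) Take $c$ from Lemma \ref{diagonal}, and apply Lemma \ref{phi} with $M=cB$, $\varphi(cy)=y$ and $a=1\otimes c$.
\end{proof}

When there is no approximate unit we shall work relative to $\cL$. The next lemma extends the familiar flatness of operator ideals.

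\begin{lem}\label{flat}
The left $\cL$-module $V_\cK$ is flat, and so is every submodule of a free left $\cL$-module. The same holds for right modules.
\end{lem}

\begin{proof}
Suppose $\sum_{i=1}^ru_ix_i=0$ with $u_i\in\cL$. Let $(q_{ij})\in M_r(\cL)$ be the orthogonal projection onto the kernel of the row operator $(u_1,\dots,u_r)$. Then $\sum_iu_iq_{ij}=0$ and $x_i=\sum_jq_{ij}x_j$. The second identity is clear when the $x_i$ are operators, and it follows in our two cases by taking slices or coordinates. This is the equational criterion for flatness. The proof for right modules is symmetric.
\end{proof}

The rule $(v\otimes c)\odot(w\otimes c')=v\otimes w\otimes cc'$ extends to a continuous $\cL$-balanced product $V_\cK\times W_\cK\to(V\hot W)_\cK$.

\begin{prop}\label{nuclear}
If $V$ and $W$ are Fr\'echet spaces and $V$ is nuclear, then $\odot$ induces a bijection from the algebraic tensor product $V_\cK\otimes_\cL W_\cK$ onto $(V\hot W)_\cK$.
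\end{prop}

\begin{proof}
For injectivity we use a projection argument known from the theory of the Haagerup tensor product. Every element of the source is an elementary tensor, since
$$
\sum_ix_i\otimes y_i=\Big(\sum_ix_is_i^*\Big)\otimes\Big(\sum_js_jy_j\Big).
$$
If $x\odot y=0$, then $x_fy_g=0$ for all $f\in V'$ and $g\in W'$. Let $q$ be the projection onto the closed span of the ranges of the $y_g$. Taking slices gives $xq=0$ and $qy=y$. Hence $x\otimes y=xq\otimes y=0$.

For surjectivity, let $z\in V\hot W_\cK$. By Grothendieck's theorem \cite[Theorem 45.1]{Tr}, $z=\sum\lambda_jv_j\otimes y_j$ with $\sum|\lambda_j|<\infty$ and bounded sequences $v_j\in V$, $y_j\in W_\cK$. Let $E$ be the Banach space spanned by the closed absolutely convex hull of the $v_j$. A nuclear Fr\'echet space is dual nuclear \cite[Chapter 4]{Pie}. Hence the inclusion $E\to V$ factors through an arbitrarily long chain of nuclear operators between Banach spaces.

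A nuclear operator factors through a Hilbert space. So a chain of length five contains a product of two nuclear operators between Hilbert spaces, and this product has singular values in $\ell^{1/2}$. Its Schmidt expansion gives
$$
v=\sum_i\mu_i^2f_i(v)w_i\qquad(v\in E),
$$
where $\mu_i\geq0$, $\sum\mu_i<\infty$, and the sequences $f_i\in E'$, $w_i\in V$ are bounded. Thus $z=\sum\mu_i^2w_i\otimes z_i$, where the sequence $z_i=\sum_j\lambda_jf_i(v_j)y_j$ is bounded in $W_\cK$. By Lemma \ref{diagonal} we can write $\sum\mu_is_iz_i=cy$ with $c\in\cK$ and $y\in W_\cK$. Then $x=\sum\mu_iw_i\otimes s_i^*c$ belongs to $V_\cK$, and
$$
x\odot y=\sum_i\mu_iw_i\otimes s_i^*cy=z .
$$
This proves surjectivity.
\end{proof}

\section{Cyclic homology and bar homology}

Let $D$ be a $\Q$-algebra. We view $x_1\otimes\dots\otimes x_m$ as a word written around a circle, with the $i$-th {\em gap} following the $i$-th letter. The face $d_i:D^{\otimes m}\to D^{\otimes(m-1)}$ closes the $i$-th gap. For $i<m$ it multiplies $x_i$ by $x_{i+1}$, while $d_m$ gives $x_mx_1\otimes x_2\otimes\dots\otimes x_{m-1}$. On words of length one we set $d_1=0$. Then $d_id_j=d_{j-1}d_i$ for $i<j$. The rotation $\rho$ moves the last letter to the front. Put
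$$
b=b'+(-1)^{m-1}d_m,\qquad t=(-1)^{m-1}\rho,\qquad N=1+t+\dots+t^{m-1}.
$$
All complexes in this section are graded by word length. Thus Connes' complex $(D^{\otimes\bullet}/(1-t),b)$ has homology $HC_{n-1}(D)$ in degree $n$. Since $b'N=Nb$ \cite[Section 2.1]{Lo}, there is a natural map
$$
N:HC_{n-1}(D)\to T_n(D).
$$

We need words with marked gaps. Let $j\geq1$, and let $Z$ be a vector space with an automorphism $\rho$ such that $\rho^j=1$. Define $G=G(j,Z)$ by
$$
G_m=\bigoplus_{J\subset\{1,\dots,m\},\ |J|=j}D^{\otimes m}\otimes Z,
$$
where $J$ is the set of marked gaps. A face at a marked gap is zero. A face at an unmarked gap closes it, keeping the marks and the element of $Z$. Rotation moves the marks together with the word. It acts on $Z$ by $\rho$ if the last gap is marked, and trivially otherwise. These operators satisfy the same identities as those of $D^{\otimes\bullet}$.

\begin{lem}\label{marked}
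Put $\beta=\beta(D)$. Then
$$
(G,b')\cong(\beta^{\otimes j}\otimes Z)\oplus(\beta^{\otimes(j+1)}\otimes Z).
$$
The map $N$, followed by the projection onto the first summand, is a split injection of complexes $(G/(1-t),b)\to\beta^{\otimes j}\otimes Z$. For $j=1$ it is an isomorphism.
\end{lem}

\begin{proof}
Write $G=G'\oplus G''$ according as the last gap is marked or not. Both summands are stable under $b'$, and cutting a word at its marks gives the first assertion. On $G'$ we have $b=b'$, so the quotient map $\pi:G'\to G/(1-t)$ is a chain map. Exactly $j$ of the $m$ rotations of a marked word lie in $G'$. Hence $\pi\circ pr_{G'}\circ N$ is multiplication by $j$. For $j=1$ also $pr_{G'}\circ N\circ\pi$ is the identity.
\end{proof}

We apply this first to matrices. Bar homology enters in a similar way in Hanlon's work on matrix Lie algebras over non-unital rings \cite{Ha}.

\begin{prop}\label{matrices}
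For all $n,p,q\geq1$ there are injections
$$
T_n(D)\to HC_{n-1}(M_2(D)),\qquad T_p(D)\otimes T_q(D)\to T_{p+q}(M_2(D)).
$$
\end{prop}

\begin{proof}
Regroup the indices in $M_2(\Q)^{\otimes m}$ by gaps:
$$
e_{a_1b_1}\otimes\dots\otimes e_{a_mb_m}\mapsto e_{b_1a_2}\otimes e_{b_2a_3}\otimes\dots\otimes e_{b_ma_1}.
$$
This bijection commutes with rotation, and it turns $d_i$ into the trace on the $i$-th factor. Decompose each factor as $\Q\cdot\frac12I\oplus\mathfrak{sl}_2(\Q)$. The terms with exactly one factor in $\mathfrak{sl}_2(\Q)$ exhibit $G(1,\mathfrak{sl}_2(\Q))$ as a direct summand of $M_2(D)^{\otimes\bullet}$, compatibly with faces and rotation. Now use Lemma \ref{marked} and the K\"unneth formula.
\end{proof}

Next we replace $M_2(\Q)$ by $\cK$. We use the known fact that
\begin{equation}\label{acyclic}
\text{the complex }(\cK^{\otimes\bullet},b)\text{ is acyclic.}
\end{equation}
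For $k=\mathbb C$ one has $HC_*(\cK)=0$ over $\Q$ \cite[Theorem 8.2.5]{CT}, hence $HH_*(\cK)=0$. Since $\cK$ is $H$-unital, the complex in (\ref{acyclic}) computes $HH_*(\cK)$. The real complex is a retract of the complex one: write $\cK_{\mathbb C}=\cK_{\mathbb R}\otimes\Q(i)$, multiply the factors from $\Q(i)$, and take the real part.

The following lemma adapts Moore's arguments for simplicial groups, with factorizations in place of degeneracies.

\begin{lem}\label{filling}
Let $m\geq2$, and let $y_1,\dots,y_m\in\cK^{\otimes(m-1)}$ satisfy $d_iy_j=d_{j-1}y_i$ for $i<j$. Then there is $x\in\cK^{\otimes m}$ with $d_ix=y_i$ for all $i$.
\end{lem}

\begin{proof}
We first show the following.

$(*)$ {\em If $i<m$ and $r\in\cK^{\otimes(m-1)}$ is killed by $d_j$ for all $j<i$, then $r=d_ix$ for some $x$ that is killed by $d_j$ for all $j<i$.}

By Lemma \ref{diagonal} and passage to adjoints, the $i$-th letters of $r$ may be taken in $\cK c$, where right multiplication by $c\in\cK$ is injective. Apply to them the map $yc\mapsto y\otimes c$. This map is left $\cK$-linear, so the result has the required properties.

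Let $C^{(i)}$ be the subcomplex of $(\cK^{\otimes\bullet},b)$ which in degree $m$ consists of the tensors killed by $d_j$ for all $j<\min(i,m)$. We claim that every $C^{(i)}$ is acyclic. For $i=1$ this is (\ref{acyclic}), so it suffices to treat $C^{(i)}/C^{(i+1)}$. This quotient vanishes in degrees $m\leq i$. Put $Y=\bigcap_{j<i}\Ker d_j\subset\cK^{\otimes i}$, a left $\cK$-module through its first letter. By $(*)$, the face $d_i$ identifies the quotient in degree $m>i$ with $Y\otimes\cK^{\otimes(m-1-i)}$. For $x\in C^{(i)}_m$ and $m\geq i+2$ we have
$$
d_ibx=\sum_{l=i+2}^m(-1)^{l-1}d_{l-1}d_ix .
$$
After moving $Y$ to the end, the quotient therefore becomes, up to sign, the bar complex
$$
\dots\to\cK\otimes\cK\otimes Y\to\cK\otimes Y\to Y\to0 .
$$
By Lemma \ref{diagonal}, a cycle $z$ of this complex can be written $cz'$, with $c\in\cK$ acting injectively on the first letter. This action commutes with the differential and with the faces defining $Y$. So $z'$ is a cycle of the same complex, and $z$ is the boundary of $c\otimes z'$. The claim follows.

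Now consider the given family. If $y_1=\dots=y_{i-1}=0$ and $i<m$, then $(*)$ applies to $r=y_i$. Subtracting the faces of the resulting tensor makes $y_i$ zero as well. We may thus assume $y_1=\dots=y_{m-1}=0$. Then all faces of $y_m$ vanish, so $y_m$ is a cycle of $C^{(m)}$. Hence $y_m=bx=\pm d_mx$ for some $x\in C^{(m)}_m$, and $\pm x$ is a solution.
\end{proof}

\begin{prop}\label{compact}
Let $D$ be a $\Q$-algebra and let $n\geq1$.

(i) If $n\notin\langle\{i:T_i(D)\neq0\}\rangle$, then $HC_{n-1}(D\otimes\cK)=0$.

(ii) If $T_i(D)=0$ for all $i<n$, then $N:HC_{n-1}(D\otimes\cK)\to T_n(D\otimes\cK)$ is bijective.
\end{prop}

\begin{proof}
For $x\in\cK^{\otimes m}$ and a nonempty set $J$ of gaps, let $x|_J\in\cK^{\otimes|J|}$ be obtained by closing all other gaps. Put
$$
F^j_m=\{x\in\cK^{\otimes m}:x|_J=0\text{ whenever }|J|<j\},\qquad Z_j=F^j_j .
$$
Then $F^1_m=\cK^{\otimes m}$ and $F_m^{m+1}=0$, and the filtration is stable under faces and rotation. The map
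$$
F^j_m/F^{j+1}_m\to\bigoplus_{|J|=j}Z_j,\qquad x\mapsto(x|_J)_J,
$$
is injective by definition. It is also surjective. Given $(z_J)$, put $x_L=0$ for $|L|<j$ and $x_L=z_L$ for $|L|=j$. Lemma \ref{filling} extends this family, by induction on $|L|$, to tensors $x_L$ for all nonempty $L\subset\{1,\dots,m\}$, compatibly with restriction. The tensor belonging to the full set is a preimage.

This identifies $D^{\otimes\bullet}\otimes F^j/F^{j+1}$ with $G(j,Z_j)$, including faces and rotation. So the bar complex and Connes' complex of $D\otimes\cK$ have filtrations, finite in each degree, whose quotients are described by Lemma \ref{marked}.

In case (i), the K\"unneth formula gives $H_n(\beta(D)^{\otimes j})=0$ for all $j\geq1$. Hence all filtration quotients of Connes' complex are exact in degree $n$.

In case (ii), $\beta(D)^{\otimes j}$ is exact in degrees $\leq n$ for $j\geq2$. The homology of both complexes in degree $n$ is therefore that of the quotient with $j=1$. There the summand $\beta(D)^{\otimes2}\otimes Z_1$ contributes nothing, and Lemma \ref{marked} shows that $N$ is bijective.
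\end{proof}

It remains to compute the bar homology of $B=A_\cK$, for a locally convex algebra $A$. Let $P$ be the relative bar complex, with $P_m=B\otimes_\cL\dots\otimes_\cL B$ ($m\geq1$ factors) and differential $b'$.

\begin{prop}\label{relative}
Let $\Gamma=\{n:H_n(P)\neq0\}$.

(i) If $n\notin\langle\Gamma\rangle$, then $T_n(B)=0$.

(ii) If $H_i(P)=0$ for all $i<n$, then $T_n(B)\cong H_n(P)$.

(iii) If all $H_i(P)$ are flat left $\cL$-modules, then $T_n(B)\to H_n(P)$ is surjective for every $n$.
\end{prop}

\begin{proof}
Let $\Omega$ be the kernel of the product $\cL\otimes\cL\to\cL$. This product splits as a map of left modules and as a map of right modules. For a right module $M$ and a left module $M'$ put $M*M'=M\otimes_\cL\Omega\otimes_\cL M'$. The modules $M\otimes_\cL\Omega\subset M\otimes\cL$ and $\Omega\otimes_\cL M'\subset\cL\otimes M'$ are flat by Lemma \ref{flat}. So $*$ is exact in each variable. If $M'$ is flat, the sequence
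\begin{equation}\label{star}
0\to M*M'\to M\otimes M'\to M\otimes_\cL M'\to0
\end{equation}
is exact.

The bimodules $B$, $\Omega$ and $\cL\otimes\cL$ are left flat, and so are their tensor products over $\cL$. Hence (\ref{star}) may be used simultaneously at the $m-1$ inner gaps of $B^{\otimes m}$. Let $E^j\subset\beta(B)$ be the sum of the subspaces in which at least $j-1$ signs $\otimes$ are replaced by $*$. The face at such a gap is zero. Thus $E^j$ is a subcomplex, and
$$
E^j/E^{j+1}\cong P*\dots*P\qquad(j\text{ factors}).
$$
Since $*$ is exact in each variable, the homology of this quotient is $H(P)*\dots*H(P)$. It is concentrated in degrees that are sums of $j$ elements of $\Gamma$. The filtration is finite in each degree, so (i) and (ii) follow.

For (iii), let $\Delta_j:\beta(B)\to P^{\otimes j}$ be the chain map that cuts a word into $j$ nonempty parts in all possible ways and projects each part to $P$. It kills $E^{j+1}$, and on $E^j/E^{j+1}$ it is the natural map $P*\dots*P\to P^{\otimes j}$. By (\ref{star}) and the flatness of $H(P)$, this natural map is injective on homology.

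Lift a cycle of $P_n$ to $z\in B^{\otimes n}$, so that $b'z\in E^2$. Suppose $b'z\in E^j$ with $j\geq2$. Since $\Delta_jb'z$ is a boundary, the class of $b'z$ in the homology of $E^j/E^{j+1}$ is zero. So we can change $z$ by an element of $E^j$ to obtain $b'z\in E^{j+1}$. After finitely many steps $z$ is a cycle.
\end{proof}

\section{Absorbing algebras and smooth homotopy invariance}

\begin{defn}
A locally convex algebra $S$ is {\em absorbing} if there is a continuous homomorphism $\mu:S\hot\cK\to M_2(S)$ with $\mu(x\otimes p_1)=\operatorname{diag}(x,0)$ for all $x\in S$.
\end{defn}

Such an $S$ is a stable retract of $S\hot\cK$ in the sense of Karoubi and Wodzicki \cite{KW}. The same device is used in \cite{CP}. If $S$ is absorbing, then so is $L\hot S$ for every locally convex algebra $L$.

For a locally convex algebra $A$ let $R(A)=\cL\ltimes A_\cK$, with product
$$
(u,x)(v,y)=(uv,\;uy+xv+xy).
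$$
This is a unital locally convex algebra, and $R(0)=\cL$.

\begin{lem}\label{absorb}
The algebras $A_\cK$ and $R(A)$ are absorbing.
\end{lem}

\begin{proof}
Let $\xi_1$ be the first basis vector. Choose a unitary $U$ from the Hilbert tensor square of $\ell^2$ onto $\ell^2\oplus\ell^2$ with $U(\xi\otimes\xi_1)=(\xi,0)$. Then $\mu_0(u\otimes c)=U(u\otimes c)U^*$ defines continuous homomorphisms $\cL\hot\cK\to M_2(\cL)$ and $\cK\hot\cK\to M_2(\cK)$. Take $\mu=1_A\hot\mu_0$ for $A_\cK$, and $\mu=\mu_0\oplus(1_A\hot\mu_0)$ for $R(A)$.
\end{proof}

\begin{prop}\label{retract}
Let $S$ be absorbing and let $n\geq1$.

(i) If $n\notin\langle\{i:T_i(S)\neq0\}\rangle$, then $HC_{n-1}(S)=0$.

(ii) If $T_i(S)=0$ for all $i<n$, then $N:HC_{n-1}(S)\to T_n(S)$ is bijective.

(iii) If $S$ is unital, then $HC_*(S)=HN_*(S)=HP_*(S)=0$.
\end{prop}

\begin{proof}
The homomorphisms $x\mapsto x\otimes p_1$ and $\mu$, followed by the generalized trace \cite[Section 1.2]{Lo}, give maps
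$$
S^{\otimes m}\to(S\otimes\cK)^{\otimes m}\to M_2(S)^{\otimes m}\to S^{\otimes m}.
$$
They commute with faces and rotation, and their composite is the identity. So (i) and (ii) follow from Proposition \ref{compact}. A unital algebra is $H$-unital, so (i) gives $HC_*(S)=0$ in case (iii). This implies the vanishing of $HH_*(S)$, $HN_*(S)$ and $HP_*(S)$ \cite[Sections 2.2 and 5.1]{Lo}.
\end{proof}

We shall use three known theorems.

(a) For $\Q$-algebras $D$, infinitesimal $K$-theory fits into a natural exact sequence
\begin{equation}\label{inf}
\dots\to K_n^{\inf}(D)\to K_n(D)\to HN_n(D)\to K_{n-1}^{\inf}(D)\to\dots
\end{equation}
It satisfies excision for all extensions of $\Q$-algebras, and it takes the corner embedding $D\to M_2(D)$ to an isomorphism. This is due to Corti\~nas \cite{Co}; see also \cite[Section 2]{CT} and \cite[Section 3]{CP}. Here $K_n(D)$ may be computed by adjoining either $\Z$ or $\Q$, by Karoubi's theorem on analytic isomorphisms \cite[Section V.7]{We} applied to $\Z\to\Z\ltimes D$.

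(b) Periodic cyclic homology satisfies excision for all extensions of $\Q$-algebras \cite{CQ}.

(c) Let $E$ be a split exact functor from $C^*$-algebras over $k$ to abelian groups that inverts the corner embeddings $D\to D\otimes_{\min}\cK$. Then $E$ is homotopy invariant. This is \cite[Theorem 3.2.2]{Hi} for $k=\mathbb C$ and \cite[Corollary 3.4]{IK} for $k=\mathbb R$.

\begin{thm}\label{unital}
If $S$ is a unital absorbing locally convex algebra, then $K_*^{\inf}(S)\to K_*(S)$ is bijective, and $\alpha_n(S)$ is bijective for all $n\geq0$.
\end{thm}

\begin{proof}
The first assertion follows from (\ref{inf}) and Proposition \ref{retract}(iii). It applies to each $S_q$ as well.

The functor $L\mapsto K_n^{\inf}(L\hot\cK)$ is invariant under smooth homotopies. For $k=\mathbb C$ this is proved in \cite{CT}, and the argument of \cite[Theorem 4.4]{IK} gives it over both fields, as follows. By (a), the functor
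$$
D\mapsto K_n^{\inf}\big(L\hot(D\otimes_{\min}\cK)\big)
$$
is split exact. It inverts the corner embeddings, because the embedding $\cK\to\cK\otimes_{\min}\cK$ is isomorphic to $\cK\to M_2(\cK)$. By (c), the two evaluations $L\hot C([0,1],\cK)\to L\hot\cK$ agree on $K_n^{\inf}$. The evaluations on $L\hot C^\infty[0,1]\hot\cK$ factor through these.

In particular $K_n^{\inf}(S\hot\cK)\to K_n^{\inf}(S_q\hot\cK)$ is bijective. The homomorphisms
$$
S_q\to S_q\hot\cK\to M_2(S_q)
$$
are natural in $q$, and their composite is inverted by $K_n^{\inf}$. Hence the map $K_n^{\inf}(S)\to K_n^{\inf}(S_q)$ is a retract of an isomorphism. So $K_n(S)\to K_n(S_q)$ is bijective, and Proposition \ref{criterion} applies.
\end{proof}

\section{The Smooth Karoubi Conjecture for locally convex $k$-algebras}

In this section $A$ is a locally convex $k$-algebra, $B=A\hot\cK$, and $\alpha_n=\alpha_n(B)$. Put
$$
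\Sigma(A)=\{n\geq1:\alpha_n\text{ is not an isomorphism}\}.
$$

\begin{thm}\label{split}
For every $A$ and $n\geq1$ there are natural isomorphisms
$$
K_n(\cL\ltimes B)\cong K_n^{sm}(B),\qquad K_n(B)\cong K_n^{sm}(B)\oplus HC_{n-1}(B).
$$
Under the second, $\alpha_n$ is the projection onto the first summand.
\end{thm}

\begin{proof}
Put $R=R(A)$. Theorem \ref{unital} and Proposition \ref{retract}(iii) apply to $R$ and to $\cL$. Since $\cL$ is an infinite sum ring, $K_*(\cL)=0$; see \cite[Section 2]{KW}. Hence $K_*^{\inf}(\cL)$ and $K_*^{sm}(\cL)$ vanish too. The split extension $0\to B\to R\to\cL\to0$ now shows that the outer vertical maps in the commutative diagram
$$
\begin{array}{ccccc}
K_n^{\inf}(B)&\longrightarrow&K_n(B)&\xrightarrow{\ \alpha_n\ }&K_n^{sm}(B)\\
\downarrow&&\downarrow&&\downarrow\\
K_n^{\inf}(R)&\xrightarrow{\ \cong\ }&K_n(R)&\xrightarrow{\ \cong\ }&K_n^{sm}(R)
\end{array}
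$$
are bijective for $n\geq0$. This gives the first isomorphism.

It also shows that the composite in the top row is bijective. So $\alpha_n$ has a natural section, and (\ref{inf}) identifies its kernel with $HN_n(B)$ for $n\geq1$. By (b), applied to the same extension, $HP_*(B)=0$. The exact sequence
$$
HP_{n+1}(B)\to HC_{n-1}(B)\to HN_n(B)\to HP_n(B)
$$
finishes the proof.
\end{proof}

\begin{thm}\label{main}
For every real or complex locally convex algebra $A$,
$$
\Sigma(A)=\{n\geq1:T_n(A\hot\cK)\neq0\}.
$$
This set is closed under addition. If it is nonempty and $n$ is its least element, then $\Ker\alpha_n\cong T_n(A\hot\cK)$. The following conditions are equivalent:
\begin{enumerate}
\item $\alpha_n$ is an isomorphism for all $n\geq0$;
\item $\alpha_n$ is an isomorphism for all sufficiently large $n$;
\item $A\hot\cK$ is $H$-unital;
\item $A\hot\cK$ satisfies excision in algebraic $K$-theory.
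\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma=\{n:T_n(B)\neq0\}$. Since $B\cong M_2(B)$, Proposition \ref{matrices} shows that $\Gamma$ is closed under addition and that $HC_{n-1}(B)\neq0$ for $n\in\Gamma$. If $n\notin\Gamma=\langle\Gamma\rangle$, then $HC_{n-1}(B)=0$ by Lemma \ref{absorb} and Proposition \ref{retract}(i). Theorem \ref{split} now gives $\Sigma(A)=\Gamma$, and Proposition \ref{retract}(ii) identifies the first nonzero kernel.

A nonempty semigroup of positive integers is unbounded, so (1), (2) and (3) are equivalent. The equivalence of (3) and (4) holds for all $\Q$-algebras \cite{Wo1,SW}.
\end{proof}

In degree one this says that $K_1(B)\cong K_1^{sm}(B)\oplus B/B^2$. If $B\neq B^2$, the conjecture fails in every positive degree.

\begin{thm}\label{frechet}
Let $A$ be a real or complex Fr\'echet algebra.

(i) If $A$ has a locally bounded left or right approximate unit, then $\alpha_n$ is an isomorphism for all $n\geq0$.

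(ii) If $A$ is nuclear, then $\alpha_1,\dots,\alpha_n$ are isomorphisms if and only if $\hat T_1(A)=\dots=\hat T_n(A)=0$. In particular, the Smooth Karoubi Conjecture holds for $A$ if and only if $A$ is topologically $H$-unital.

(iii) If $A$ is nuclear, then $\Sigma(A)\subset\langle\{i:\hat T_i(A)\neq0\}\rangle$. Equality holds if the differentials of $\hat\beta(A)$ have closed ranges. In that case $\Ker\alpha_n\cong\hat T_n(A)\hot\cK$ for the least $n\in\Sigma(A)$.
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{hunital}(i) and Theorem \ref{main}.

Let $A$ be nuclear. By Proposition \ref{nuclear} and induction on the degree, the relative bar complex $P$ is isomorphic to $\hat\beta(A)\hot\cK$. Its corner $p_1Pp_1$ is $\hat\beta(A)$, so $\hat T_i(A)$ is a direct summand of $H_i(P)$.

On nuclear Fr\'echet spaces the functor $-\hot\cK$ preserves surjections and closed embeddings \cite[Chapters 43 and 50]{Tr}. By (\ref{corner}) it then preserves kernels. Hence $H_i(P)\cong\hat T_i(A)\hot\cK$ whenever the boundaries in degree $i$ form a closed subspace. This applies in particular when $\hat T_i(A)=0$. Therefore $H_i(P)=0$ if and only if $\hat T_i(A)=0$.

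Proposition \ref{relative}(i), (ii) and Theorem \ref{main} now give (ii) and the inclusion in (iii). If all ranges are closed, the modules $H_i(P)\cong\hat T_i(A)\hot\cK$ are flat by Lemma \ref{flat}. By Proposition \ref{relative}(iii), the semigroup $\Sigma(A)$ then contains every $i$ with $\hat T_i(A)\neq0$. The first kernel is given by Proposition \ref{relative}(ii).
\end{proof}

For example, suppose that the product $A\hot A\to A$ has a continuous right $A$-linear section $\sigma$. Applying $\sigma$ to the first factor contracts $\hat\beta(A)$. For the Schwartz space $\mathcal S(\mathbb R^d)$ with the pointwise product, take $\sigma(f)(x,y)=h(x-y)f(y)$, where $h\in\mathcal S(\mathbb R^d)$ and $h(0)=1$. So the conjecture holds for $\mathcal S(\mathbb R^d)$. The seminorm $\sup(1+|x|)|f(x)|$ shows that this algebra has no locally bounded approximate unit.

We turn to algebras that are not metrizable.

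\begin{thm}\label{cardinal}
Let $\kappa$ be an infinite cardinal, and consider the locally convex $k$-algebras whose topology is given by at most $\kappa$ seminorms.

(i) The Smooth Karoubi Conjecture holds for all unital ones if and only if $\kappa<\mathfrak b$.

(ii) It holds for all those with a bounded approximate unit if and only if $\kappa=\aleph_0$.

The counterexamples can be taken commutative and multiplicatively convex, with $\alpha_n$ non-injective for every $n\geq1$.
\end{thm}

\begin{proof}
The positive assertions follow from Proposition \ref{hunital} and Theorem \ref{main}. For the negative ones it suffices to find algebras with $B\neq B^2$. Below, $k^X$ has the product topology and zero multiplication, so that $k^X\hot\cK=\cK^X$.

(i) Let $(f_\gamma)_{\gamma\in X}$ be a family of $\mathfrak b$ functions that is not eventually dominated. Take $A=k\ltimes k^X$, so $B=\cK\ltimes\cK^X$. Let $x_\gamma$ be a compact diagonal operator having the eigenvalue $1/m$ with multiplicity $f_\gamma(m)$ for each $m$. If $(x_\gamma)\in B^2$, there are $a_1,b_1,\dots,a_r,b_r\in\cK$ with
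$$
x_\gamma\in\sum_{i=1}^r(a_i\cK+\cK b_i)\quad\text{for all }\gamma .
$$
Choose $g(m)$ so that each $a_i$ and $b_i$ is within $m^{-2}$ of an operator of rank at most $g(m)$. Then $x_\gamma$ is within $C_\gamma m^{-2}$ of an operator of rank at most $2rg(m)$, where $C_\gamma$ does not depend on $m$. Every operator at distance less than $1/m$ from $x_\gamma$ has rank at least $f_\gamma(m)$. Hence $f_\gamma(m)\leq2rg(m)$ for $m>C_\gamma$, a contradiction.

(ii) Let $|X|=\aleph_1$ and $A=c_0(X)\ltimes k^X$, with $c_0(X)$ acting pointwise. The seminorms $(f,v)\mapsto\|f\|_\infty+|v(\gamma)|$ are submultiplicative. The characteristic functions of finite sets, taken in $c_0(X)$, form an approximate unit bounded by $1$ in all of them. Each element of $c_0(X)\hot\cK$ defines a function $X\to\cK$ with countable support. So the $\cK^X$-component of every element of $B^2$ has countable support, and $B\neq B^2$.
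\end{proof}

\begin{rem}
Every semigroup of positive integers equals $\Sigma(A)$ for some finite-dimensional $A$. Let $\Lambda$ be the path algebra of the oriented cycle with $n$ vertices, modulo the paths of length two. Let $A_n$ be the kernel of the character $\Lambda\to k$ at one vertex. Then $\Lambda=k\ltimes A_n$, so $\hat T_i(A_n)=\operatorname{Tor}_i^\Lambda(k,k)$. The syzygy of the simple module at a vertex is the simple module at the next vertex. Hence $\hat T_i(A_n)\neq0$ exactly when $n$ divides $i$.

Now let $A=A_{n_1}\times\dots\times A_{n_r}$. The complex $\hat\beta(A)$ is the direct sum of all tensor products of the complexes $\hat\beta(A_{n_l})$ in which adjacent indices $l$ differ. Theorem \ref{frechet}(iii) gives $\Sigma(A)=\langle\{n_1,\dots,n_r\}\rangle$. Every semigroup of positive integers is finitely generated, so all of them occur.
\end{rem}

\begin{rem}
Neither nuclearity nor metrizability can be omitted from Theorem \ref{frechet}(ii). The Banach algebra $A=\ell^1$, with the pointwise product, is topologically $H$-unital by means of $\sigma(\delta_i)=\delta_i\otimes\delta_i$. But $B=\ell^1(\cK)$, and the sequence of norms of any element of $B^2$ lies in $\ell^{1/2}$. So $B\neq B^2$. The counterexample in Theorem \ref{cardinal}(i) is nuclear, and its continuous bar complex is contractible because it is unital. We do not know whether the closed range assumption is needed for the equality in Theorem \ref{frechet}(iii).
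\end{rem}

\begin{rem}
For $A=\cI(k)$ the derivative at $0$ gives $\hat T_1(A)\cong k$. Hence $K_1(\cI(k)\hot\cK)\neq0$, although this algebra is smoothly contractible. So the vanishing used in the proof of \cite[Theorem 4.5(3)]{IK} does not hold. Nothing above depends on that statement.
\end{rem}

\begin{rem}
For complex multiplicatively convex Fr\'echet algebras, $K_*^{sm}$ agrees with the theory $K_*^{top}$ defined by continuous paths \cite[Theorem 1.14]{IK}. For these algebras our theorems therefore describe the range of Karoubi's original conjecture. In general smooth paths cannot be replaced by continuous ones, even for unital Fr\'echet algebras.

Take the complex Arens algebra $A=\bigcap_{p<\infty}L^p[0,1]$ \cite{Ar}. The homomorphism $x\mapsto(t\mapsto\chi_{[0,t]}x)$ makes $B$ a retract of its continuous path algebra. So $K_n^{top}(B)=0$ for $n\geq1$. On the other hand, $K_2(B)\cong K_2^{sm}(B)\cong K_0(B)$ by Theorem \ref{frechet}(i) and Bott periodicity \cite[Theorem 6.2.1]{CT}. The class of $1\otimes p_1$ in $K_0(B)$ is nonzero. Indeed, elements of $B$ define measurable functions $[0,1]\to\cK$. The finitely many matrix identities expressing the vanishing of this class would hold at almost every point, and would give $[p_1]=0$ in $K_0(\cK)$.
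\end{rem}

\end{document}
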